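\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mb}[1]{\overline{\mathrm{M}}_{0,#1}}
\newcommand{\Mo}[1]{\mathrm{M}_{0,#1}}
\newcommand{\Mzn}{\Mb{n}}
\newcommand{\Ex}{\mathrm{Ex}}

\begin{document}

\title{Mori's program for $\Mzn$ with symmetric divisors beyond seven points}
\author{Claude}
\date{Autonomous unpublished manuscript}

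\begin{abstract}
We prove that $\Mzn/S_n$ is a Mori dream space for $n=8,9$, and that it is not one for any $n\ge 14$. This decides whether Mori's program with symmetric divisors can be completed on $\Mzn$, except for $10\le n\le 13$. We also show that the symmetric contractions asked for by Moon do not always exist.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks for which $n$ one can complete \textbf{Mori's program with symmetric divisors} on $\Mzn$, the moduli space of stable $n$-pointed rational curves. Completing the program requires two things: the section ring of each effective $S_n$-invariant divisor $D$ must be finitely generated, and the models
\[
 \Mzn(D)=\mathrm{Proj}\bigoplus_{m\ge0}H^0(\Mzn,mD)
\]
must be governed by finitely many rational polyhedral chambers. In the language of Hu and Keel \cite{HK00}, the question is whether $\Mzn/S_n$ is a Mori dream space. Equivalently, it is whether the ring
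\[
 \cR_n=\bigoplus_{r_2,\dots,r_{\lfloor n/2\rfloor}\in\ZZ}H^0\Bigl(\Mzn,\sum_j r_jB_j\Bigr)
\]
is finitely generated, where the $B_j$ are the symmetric boundary divisors.

The space $\Mzn$ itself is not a Mori dream space for $n\ge134$, by Castravet and Tevelev \cite{CT15}. The bound was lowered to $13$ in \cite{GK16}, to $10$ in \cite{HKL18}, to $8$ by Mullane \cite{Mul25}, and to $7$ in a recent preprint of Braun \cite{Bra26}. These results do not pass to the quotient, whose Picard number is only $\lfloor n/2\rfloor-1$. For the quotient, Moon completed the program for $n=6$ and $n=7$ \cite{Moo15,Moo17}, and recorded the expectation that $\Mzn/S_n$ is always a Mori dream space. Barros and Mullane list the cases $n\ge8$ as open \cite[Remark 7.8]{BM21}.

\subsection{The first main result - Eight and nine points}

For $n\ge8$ the anticanonical class of $\Mzn/S_n$ is not effective, so the quotient is not log Fano. The program nevertheless works for the next two values of $n$.

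\begin{theorem}[Theorem \ref{thm:pos}]\label{thm:posintro}
Let $n=8$ or $9$. Then:
\begin{enumerate}
\item $\cR_n$ is finitely generated, and $\Mzn/S_n$ is a Mori dream space.
\item The symmetric effective cone has a finite rational polyhedral subdivision such that, on the relative interior of each cone, $\Mzn(D)$ is a projective variety independent of $D$.
\item For $k=2,3,4$ there is an $S_n$-equivariant birational contraction $\Mzn\dashrightarrow \mathrm{M}(k)$ that contracts every $B_j$ with $j\ne k$ and no component of $B_k$.
\end{enumerate}
\end{theorem}

We do not list the chambers. In the proof, the relevant cone is cut into two parts. One part consists of adjoint divisors, so \cite{BCHM10} applies. On the other part we extend sections from a component of $B_2$ by means of forgetful maps.

\subsection{The second main result - Failure of finite generation}

\begin{theorem}[Theorem \ref{thm:neg}]\label{thm:negintro}
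For every $n\ge14$, the ring $\cR_n$ is not finitely generated, and $\Mzn/S_n$ is not a Mori dream space.
\end{theorem}

Only $n=10,11,12,13$ are left, and we are not able to decide them (Remark \ref{rem:gap}). The coarse moduli space $\overline{\mathrm{H}}_g$ of stable hyperelliptic curves is isomorphic to $\Mb{2g+2}/S_{2g+2}$, which gives the following consequence.

\begin{corollary}
$\overline{\mathrm{H}}_3$ is a Mori dream space, and $\overline{\mathrm{H}}_g$ is not one for $g\ge6$.
\end{corollary}

Moon asked whether the contraction $\mathrm{M}(k)$ exists for all $n$ and $k$ \cite[Question 1.3]{Moo17}. Within the symmetric program the answer is no.

\begin{theorem}[Theorem \ref{thm:Mk}]\label{thm:Mkintro}
Let $n=11d$ and $k=4d$ with $d\ge2$. There is a big symmetric divisor on $\Mzn$ whose section ring is not finitely generated. No $S_n$-equivariant birational contraction from $\Mzn$ to a normal projective variety contracts all $B_j$ with $j\ne k$.
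\end{theorem}

In both theorems the obstruction is a non-torsion line bundle of degree zero on a curve, as in Zariski's example \cite{Zar62}. The curves lie in a boundary stratum isomorphic to $\Mb8$. For Theorem \ref{thm:negintro} they are the isoresidual curves with which Mullane \cite{Mul25} proved that the pseudo-effective cone of $\Mb8$ is not polyhedral. Our contribution is to show that symmetric divisors detect his obstruction from fourteen points on. For Theorem \ref{thm:Mkintro} we use an elliptic fibration of $\Mb8$. The principle that symmetric divisors see non-symmetric ones on boundary strata appears, for nef cones, in work of Fedorchuk \cite{Fed20}.

\subsection{Structure of the paper}

Section \ref{sec:div} collects known facts on divisors and section rings. Theorem \ref{thm:posintro} is proved in Section \ref{sec:pos}. Section \ref{sec:res} studies the two fibrations of $\Mb8$, and Section \ref{sec:neg} deduces Theorems \ref{thm:negintro} and \ref{thm:Mkintro} from them. The ground field is $\CC$.

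\section{Divisors and section rings on $\Mzn$}\label{sec:div}

This section fixes notation and states the known results that we use.

\subsection{Divisors on $\Mzn$}

For $I\subset[n]$ with $2\le|I|\le n-2$, let $B_I=B_{I^c}$ be the boundary divisor separating $I$ from $I^c$. Let $B_j=B_{n-j}$ be the reduced union of those with $|I|=j$, and let $B$ be the whole boundary. The divisors $B_2,\dots,B_{\lfloor n/2\rfloor}$ form a basis of the symmetric classes and span the symmetric effective cone \cite[Theorem 1.3]{KM96}. For $D=\sum r_jB_j$ we put $r_{n-j}=r_j$ and $r_1=r_{n-1}=0$.

\begin{lemma}[\cite{Kee92,Kap93,KM96}]\label{lem:basic}
\
\begin{enumerate}
\item $K_{\Mzn}\sim_\QQ\sum_j\kappa_jB_j$, where $\kappa_j=\frac{j(n-j)}{n-1}-2$.
\item For distinct $i,j,k$, we have $\psi_i\sim\sum_{i\in I;\,j,k\notin I}B_I$. Hence $\psi_i+\psi_j\sim\sum_{i\in I,\,j\notin I}B_I$. The system $|\psi_i|$ is base point free and embeds $\Mo n$.
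\item $B_I\cong\Mb{|I|+1}\times\Mb{n-|I|+1}$, and its conormal bundle is the sum of the two psi classes at the node.
\item $\Mo n$ is affine with trivial Picard group. Its units are the constant multiples of $\prod_{i<j}(x_i-x_j)^{u_{ij}}$, where $u_{ij}=u_{ji}\in\ZZ$ and $\sum_{j\ne i}u_{ij}=0$ for all $i$. Such a unit has order $\sum_{\{i,j\}\subset I}u_{ij}$ along $B_I$.
\end{enumerate}
\end{lemma}

\subsection{Numerical results}

On $\Mb{m+1}$ we call the last marking $*$, and we write
\[
 E_j=\sum_{J\subset[m],\,|J|=j}B_J\qquad(2\le j\le m-1).
\]
The $E_j$ form a basis of the $S_m$-invariant classes and span their effective cone \cite[Section 5]{Rul06}. In both the $S_n$- and the $S_m$-invariant setting, therefore, the pole orders of an invariant regular function on the interior are nonnegative and are the coefficients of a movable class. Rulla's bounds for movable classes then read as follows.

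\begin{lemma}[{\cite[Sections 6 and 8]{Rul06}}]\label{lem:rulla}
\
\begin{enumerate}
\item If a nonzero $S_n$-invariant regular function on $\Mo n$ has pole order $p_j$ along $B_j$, then
\[
 \tfrac{n-j-2}{n-j}\,p_j\le p_{j+1}\le\tfrac{j+1}{j-1}\,p_j\qquad(2\le j<\lfloor n/2\rfloor).
\]
\item If a nonzero $S_m$-invariant regular function on $\Mo{m+1}$ has pole order $q_j$ along $E_j$, then
\[
 \tfrac{l-i}{l}\,q_j\le q_{j+i}+\tfrac{i(l-i)}{l(l-1)}\,q_l\qquad(2\le j\le m-2,\ l=m-j,\ 1\le i<l).
\]
\end{enumerate}
\end{lemma}

Bounds of this kind extend to functions that are not invariant.

\begin{lemma}\label{lem:integral}
Let $D'\le D$ be $\QQ$-divisors invariant under a finite group. Suppose that for all $d\ge1$ every invariant function in $H^0(dD)$ lies in $H^0(dD')$. Then $H^0(D)=H^0(D')$.
\end{lemma}

\begin{proof}
Let $g\in H^0(D)$. The $d$-th elementary symmetric function of the conjugates of $g$ lies in $H^0(dD')$. So $g^N+\sum_d a_dg^{N-d}=0$ with $a_d\in H^0(dD')$. Comparing orders along each prime divisor gives $g\in H^0(D')$.
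\end{proof}

\subsection{Section rings}\label{ssec:rings}

For a rational polyhedral cone $\cC$ of divisors on a normal projective variety $X$, let $R(X,\cC)=\bigoplus H^0(X,D)$, summed over the integral $D\in\cC$. We use the following standard facts (see \cite{ADHL15,CL12}).
\begin{itemize}
\item Finite generation is unaffected by passing to a sublattice of finite index, and it can be checked on the cones of a finite rational subdivision.
\item If $R(X,\cC)$ is finitely generated and $\phi:\cC'\to\cC$ is a rational linear map from a rational polyhedral cone, then $\bigoplus_v H^0(X,\phi(v))$, summed over the lattice points of $\cC'$, is finitely generated.
\item If a finite group fixes every divisor in $\cC$, then $R(X,\cC)$ is finitely generated if and only if its invariant subring is.
\end{itemize}
With \cite[Proposition 2.9]{HK00}, they show that $\Mzn/S_n$ is a Mori dream space if and only if $\cR_n$ is finitely generated.

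\begin{lemma}\label{lem:adjoint}
Let $\cC$ be spanned by finitely many $\QQ$-divisors $\sum c_IB_I$ on $\Mzn$, each satisfying $\kappa_{|I|}<c_I<\kappa_{|I|}+1$ for all $I$. Then $R(\Mzn,\cC)$ is finitely generated.
\end{lemma}

\begin{proof}
Take a small ample $\QQ$-divisor $A$ supported on $B$. Each generator is then $K_{\Mzn}+A+\Delta$, where $\Delta$ has simple normal crossing support and coefficients in $(0,1)$. The multigraded section ring of finitely many such divisors is finitely generated, by \cite[Corollary 1.1.9]{BCHM10} or \cite[Theorem A]{CL12}.
\end{proof}

\section{Mori's program for $\Mb8$ and $\Mb9$}\label{sec:pos}

In this section $n\in\{8,9\}$ and $X=\Mzn$.

\begin{theorem}\label{thm:pos}
The ring $\cR_n$ is finitely generated. The symmetric effective cone of $X$ has a finite Mori chamber decomposition, and $\mathrm{M}(k)$ exists for $k=2,3,4$.
\end{theorem}

\subsection{Outline of the proof}

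Let $\cM$ be the cone of divisors $D=r_2B_2+r_3B_3+r_4B_4$ that satisfy the inequalities of Lemma \ref{lem:rulla}(1):
\[
\begin{array}{lll}
 n=8: & \frac23r_2\le r_3\le3r_2, & \frac35r_3\le r_4\le2r_3,\\[3pt]
 n=9: & \frac57r_2\le r_3\le3r_2, & \frac23r_3\le r_4\le2r_3.
\end{array}
\]
Divide it into
\[
 \cM_-=\cM\cap\{r_2\le\tfrac75r_4\}\quad\text{and}\quad\cM_+=\cM\cap\{r_2\ge\tfrac75r_4\}.
\]
We first show that $\cM_-$ consists of adjoint divisors, in the spirit of \cite{KM96}. On $\cM_+$ we restrict sections to
\[
 Y=B_{\{n-1,n\}}\cong\Mb{m+1},\qquad m=n-2,
\]
and prove that the restricted ring is finitely generated. An induction of the type used in \cite{CL12} then finishes the proof.

\subsection{The adjoint region}

\begin{lemma}\label{lem:minus}
$R(X,\cM_-)$ is finitely generated.
\end{lemma}

\begin{proof}
We have $(\kappa_2,\kappa_3,\kappa_4)=(-\frac27,\frac17,\frac27)$ for $n=8$, and $(-\frac14,\frac14,\frac12)$ for $n=9$. Scale each generator of $\cM_-$ so that $r_4=\frac12+\epsilon$, with $\epsilon>0$ small and rational. Then $0\le r_2<\frac57$ and $\frac14<r_3<1$, so Lemma \ref{lem:adjoint} applies.
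\end{proof}

\subsection{Extension of sections}

By Lemma \ref{lem:basic}(3),
\begin{equation}\label{eq:restr}
 D|_Y\sim\sum_{j=2}^{m-1}r_jE_j-r_2\psi_*.
\end{equation}

\begin{lemma}\label{lem:extend}
Let $D\in\cM_+$ be integral and let $\sigma\in H^0(Y,D|_Y)$. Then $\sigma^2$ extends to a section of $2D$ on $X$.
\end{lemma}

\begin{proof}
Let $\pi_1,\pi_2:X\to\Mb{m+1}$ forget the markings $n$ and $n-1$ respectively. Both restrict to the identity on $Y$. For $J\subset[m]$ we have
\begin{align*}
 \pi_1^*B_J&=B_J+B_{J\cup\{n\}}, & \pi_1^*\psi_*&=\psi_{n-1}-Y,\\
 \pi_2^*B_J&=B_J+B_{([m]\setminus J)\cup\{n\}}, & \pi_2^*\psi_*&=\psi_n-Y.
\end{align*}
Also $\psi_{n-1}+\psi_n\sim\sum B_{J\cup\{n\}}$, summed over $\emptyset\ne J\subsetneq[m]$. Since $r_{m-j}=r_{j+2}$, formula \eqref{eq:restr} gives
\[
 2D\sim\pi_1^*(D|_Y)+\pi_2^*(D|_Y)+G,\qquad
 G=\sum_{\emptyset\ne J\subsetneq[m]}\bigl(r_2+2r_{|J|+1}-r_{|J|}-r_{|J|+2}\bigr)B_{J\cup\{n\}}.
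\]
Three coefficients occur in $G$. Two of them are $3r_2-r_3$ and $2r_3-r_4$, which are nonnegative on $\cM$. The third is $r_2+2r_4-2r_3$ if $n=8$, and $r_2+r_4-r_3$ if $n=9$. It is nonnegative because $r_2\ge\frac75r_4$ and $r_3\le\frac53r_4$.

Thus $G$ is effective, and it is disjoint from $Y$. The product of $\pi_1^*\sigma$, $\pi_2^*\sigma$ and the equation of $G$ therefore restricts to a nonzero constant times $\sigma^2$.
\end{proof}

\subsection{The restricted ring}

\begin{lemma}\label{lem:restricted}
The ring $T=\bigoplus H^0(Y,D|_Y)$, summed over the integral $D\in\cM_+$, is finitely generated.
\end{lemma}

\begin{proof}
Averaging Lemma \ref{lem:basic}(2) gives $\psi_*\sim_\QQ\sum\frac{j(j-1)}{m(m-1)}E_j$. Hence
\[
 D|_Y\sim_\QQ\sum s_jE_j,\qquad s_j=r_j-\tfrac{j(j-1)}{m(m-1)}\,r_2.
\]
We will find $s'\le s$, depending piecewise linearly on $D\in\cM_+$, with two properties. First, $\sum s_jE_j$ and $\sum s'_jE_j$ have the same sections. Second, $s'$ lies in the cone over a fixed rational box to which Lemma \ref{lem:adjoint} applies. By Section \ref{ssec:rings}, this proves the lemma.

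\emph{The case $n=8$.} Here
\[
 (s_2,s_3,s_4,s_5)=\bigl(\tfrac{14}{15}r_2,\ r_3-\tfrac15r_2,\ r_4-\tfrac25r_2,\ r_3-\tfrac23r_2\bigr).
\]
On $\cM_+$ we have
\[
 0\le s_4\le\tfrac{11}{35}r_2,\qquad s_2\ge\tfrac83s_4,\qquad s_3\ge\tfrac7{15}r_2\ge s_4,\qquad 0\le s_5\le\tfrac53s_4.
\]
Lemma \ref{lem:rulla}(2) with $(j,i)=(2,2)$ and $(3,1)$ gives $q_2\le\frac83q_4$ and $q_3\le3q_4$. By Lemma \ref{lem:integral} we may take
\[
 s'=\bigl(\tfrac83s_4,\ \min(s_3,3s_4),\ s_4,\ s_5\bigr).
\]
Normalizing $s_4=\frac15$, we see that $s'$ lies in the cone over
\[
 \{\tfrac8{15}\}\times[\tfrac15,\tfrac35]\times\{\tfrac15\}\times[0,\tfrac13].
\]
The canonical class of $\Mb7$ has coefficients $(-\frac13,0,0,-\frac13)$, so Lemma \ref{lem:adjoint} applies.

\emph{The case $n=9$.} Here
\[
 (s_2,\dots,s_6)=\bigl(\tfrac{20}{21}r_2,\ r_3-\tfrac17r_2,\ r_4-\tfrac27r_2,\ r_4-\tfrac{10}{21}r_2,\ r_3-\tfrac57r_2\bigr).
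\]
On $\cM_+$ we have $0\le s_5\le\frac5{21}r_2$, and
\[
 s_2\ge4s_5,\qquad s_3\ge\tfrac47r_2\ge s_5,\qquad s_4=s_5+\tfrac4{21}r_2\ge\tfrac95s_5,\qquad 0\le s_6\le\tfrac32s_5.
\]
Lemma \ref{lem:rulla}(2) with $(j,i)=(2,3)$, $(3,2)$ and $(4,1)$ gives
\[
 q_2\le\tfrac{13}4q_5,\qquad 3q_3\le6q_5+2q_4,\qquad 2q_4\le3q_5+q_3.
\]
The last two inequalities imply $q_3\le\frac92q_5$ and $q_4\le\frac{15}4q_5$. So we may take
\[
 s'=\bigl(\tfrac{13}4s_5,\ \min(s_3,\tfrac92s_5),\ \min(s_4,\tfrac{15}4s_5),\ s_5,\ s_6\bigr).
\]
Normalizing $s_5=\frac3{14}$, we see that $s'$ lies in the cone over
\[
 \tfrac17\Bigl(\{\tfrac{39}8\}\times[\tfrac32,\tfrac{27}4]\times[\tfrac{27}{10},\tfrac{45}8]\times\{\tfrac32\}\times[0,\tfrac94]\Bigr).
\]
The canonical class of $\Mb8$ has coefficients $\frac17(-2,1,2,1,-2)$, so Lemma \ref{lem:adjoint} applies again.
\end{proof}

\subsection{Finite generation and contractions}

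\begin{proof}[Proof of Theorem \ref{thm:pos}]
Let $T_0\subset T$ be the image of $R(X,\cM_+)^{S_n}$. By Lemma \ref{lem:extend}, $T$ is integral over the image of $R(X,\cM_+)$, which in turn is integral over $T_0$. Lemma \ref{lem:restricted} and the Artin--Tate lemma show that $T_0$ is finitely generated.

Let $\cR'\subset\cR_n^{S_n}$ be the subalgebra generated by the equations of $B_2,B_3,B_4$, by $R(X,\cM_-)^{S_n}$, and by lifts of finitely many homogeneous generators of $T_0$. It is finitely generated by Lemma \ref{lem:minus}. We show that every invariant $f\in H^0(X,\sum r_jB_j)$ lies in $\cR'$, by induction on $r_2+r_3+r_4$.
\begin{itemize}
\item If $\sum r_jB_j\notin\cM$, then $f$ is divisible by the equation of some $B_j$, by Lemma \ref{lem:rulla}(1).
\item If $\sum r_jB_j\in\cM_-$, then $f\in\cR'$ by definition.
\item If $\sum r_jB_j\in\cM_+$, then some $f'\in\cR'$ of the same degree agrees with $f$ on $Y$. The invariant section $f-f'$ vanishes on $Y$, hence on all of $B_2$, so it is divisible by the equation of $B_2$.
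\end{itemize}
In the first and third cases the induction hypothesis applies to the quotient. So $\cR_n^{S_n}=\cR'$, and $\cR_n$ is finitely generated.

The chamber decomposition of $X/S_n$ is given by \cite[Proposition 1.11]{HK00}. It gives that of $X$, because the two programs are identified by \cite[Lemma 6.1]{Moo15}.

The existence of $\mathrm{M}(k)$ follows, as Rulla anticipated \cite[Section 6]{Rul06}. Let $D=B_k+N\sum_{j\ne k}B_j$ with $N\gg0$. This divisor is big, so $X\dashrightarrow X(D)$ is an equivariant birational contraction. By Lemmas \ref{lem:rulla}(1) and \ref{lem:integral}, each $B_j$ with $j\ne k$ lies in the stable base locus of $D$, so it is contracted. The boundary supports an ample divisor and so cannot be contracted entirely. By symmetry, no component of $B_k$ is contracted.
\end{proof}

\section{Residue maps}\label{sec:res}

In this section we describe two fibrations of $\Mb8$ by complete curves. For the general theory of isoresidual fibrations, see \cite{CGPT24,Mul25}.

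\subsection{Properness}

Divide the markings into zeros $z_1,\dots,z_h$ and poles $x_1,\dots,x_l$, and fix integers $m_i\ge1$ with $\sum m_i=l-2$. Each point of $\Mo{h+l}$ carries a differential $\omega$ with divisor $\sum m_iz_i-\sum x_a$, unique up to scale. Its residues
\[
 \rho_a=\frac{\prod_i(x_a-z_i)^{m_i}}{\prod_{b\ne a}(x_a-x_b)}
\]
define the \textbf{residue map} $\rho:\Mo{h+l}\to\PP^{l-2}=\{\sum\rho_a=0\}$. A point of $\PP^{l-2}$ is \textbf{resonant} if some nonempty proper subsum of the $\rho_a$ vanishes.

Call $B_I$ \textbf{admissible} if $I$ or $I^c$ contains no pole, or if the orders of $\omega$ at the points of $I$ add up to $-1$. Let $W\subset\Mb{h+l}$ be the complement of the non-admissible boundary divisors. By Lemma \ref{lem:basic}(4) the ratios $\rho_a/\rho_b$ are units on $W$. So $\rho$ extends to a morphism from $W$ to the affine variety $\{\prod\rho_a\ne0\}\subset\PP^{l-2}$.

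\begin{lemma}\label{lem:proper}
The map $\rho:W\to\PP^{l-2}$ is proper over the non-resonant locus.
\end{lemma}

\begin{proof}
Take a one-parameter family in $\Mo{h+l}$ whose residues have a non-resonant limit. We must show that its stable limit lies in $W$. Let $C_0$ be the stable limit when only the poles are marked. On a stable rational pointed curve, logarithmic differentials correspond bijectively to residue vectors with sum zero. Hence $\omega$ extends to a logarithmic differential on $C_0$.

By non-resonance, its residues at all markings and nodes of $C_0$ are nonzero. So the $z_i$ specialize to smooth unmarked points, and on a component with $s$ special points their orders add up to $s-2$. Summing over the components on one side of a node of $C_0$ shows that this node defines an admissible divisor. Marking the $z_i$ only adds trees that carry no pole.
\end{proof}

\subsection{Two double zeros}\label{ssec:double}

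Take two double zeros, labelled $0$ and $\infty$, and six poles, labelled $1,\dots,6$. Thus $\omega=t^2dt/\prod_a(t-x_a)$. The admissible divisors are the $B_I$ with $I$ in
\[
 \cS_1=\bigl\{\{0,\infty\}\bigr\}\cup\bigl\{\{0\}\cup J: J\subset[6],\ |J|=3\bigr\}.
\]
They are pairwise disjoint. Put $U_1=W$, and let $\iota$ be the involution that exchanges the labels $0$ and $\infty$. It preserves $\rho$ and fixes $B_{\{0,\infty\}}$ pointwise.

\begin{lemma}\label{lem:horizontal}
The map $\rho$ is smooth along $B_{\{0,\infty\}}\cap U_1$, and its generic fiber is a complete curve. Every irreducible complete curve in $U_1$ that meets $\Mo8$ also meets $B_{\{0,\infty\}}$. Every boundary divisor of $U_1$ dominates $\PP^4$.
\end{lemma}

\begin{proof}
On $B_{\{0,\infty\}}\cap U_1\cong\Mo7$, put the node at infinity and the poles at $y_1,\dots,y_6$. Then $\rho_a=\prod_{b\ne a}(y_a-y_b)^{-1}$, so $\sum\rho_ay_a^j=0$ for $0\le j\le4$. A tangent vector $\dot y$ killed by $d\rho$ therefore satisfies $\sum\rho_ay_a^{j}\dot y_a=0$ for $0\le j\le3$. This Vandermonde system has rank four, so $\dot y$ comes from the affine group. Thus $\rho$ is \'etale on this divisor. Together with Lemma \ref{lem:proper}, this proves the first sentence.

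The unit $\prod_{a\ne b}(1-x_a/x_b)$ has a zero along $B_{\{0,\infty\}}$ and a pole along each $B_{\{0\}\cup J}$. A curve as in the statement must meet the boundary, because $\Mo8$ is affine. So the unit has a zero or a pole on the curve, and hence has both. This proves the second sentence. Applied to a general fiber, it also proves the third, by $S_6$-symmetry.
\end{proof}

\begin{lemma}\label{lem:vertical}
Every prime divisor $G\subset U_1$ that does not dominate $\PP^4$ satisfies $\iota(G)=G$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:horizontal}, $G$ meets $\Mo8$. Suppose first that $\rho(G)$ contains non-resonant points. Then a general point of $G$ lies on an irreducible complete curve $\Gamma\subset G$ contracted by $\rho$. This curve meets $B_{\{0,\infty\}}$, at a point that is fixed by $\iota$ and where the fiber is a smooth curve. Hence $\iota(\Gamma)=\Gamma$, and $\iota(G)=G$.

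It remains to show that the hypersurface $\sum_{a\in J}\rho_a=0$ in $\Mo8$ is irreducible for $|J|=2,3$. Let $f=\prod_{a\in J}(t-x_a)$ and $g=\prod_{a\notin J}(t-x_a)$. Write $t^2=ug+vf$ with $\deg u<\deg f$ and $\deg v<\deg g$. Then $\sum_{a\in J}\rho_a$ is the coefficient of $t^{|J|-1}$ in $u$, so it vanishes exactly when $\deg(ug)\le4$. If $\deg(ug)\le3$, then $|J|=3$ and $f-g$ is a multiple of $t^2$, which is a condition of codimension two.

So on a dense open subset of the hypersurface, $vf$ and $-ug$ are, up to a common scalar, monic quartics that differ only in the coefficient of $t^2$. Conversely, take two distinct such quartics, and choose $|J|$ roots of the first and $6-|J|$ roots of the second. If the chosen roots are distinct and nonzero, they give a point of the hypersurface. It therefore suffices to show that $\bA^4\times_{\bA^3}\bA^4$ is irreducible, where $\bA^4\to\bA^3$ is given by the elementary symmetric functions $e_1,e_3,e_4$.

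This map is flat, so we need only show that its generic fiber is geometrically irreducible. That amounts to showing that $t^4-e_1t^3+e_2t^2-e_3t+e_4$ has monodromy group $S_4$ over the $e_2$-line, for general $e_1,e_3,e_4$. The group is transitive, because the equation can be solved for $e_2$. It is generated by transpositions, because the discriminant is an irreducible polynomial and so has simple roots in $e_2$. Hence it is $S_4$.
\end{proof}

For a divisor $L=c\,B_{\{0,\infty\}}+\sum_Jc_JB_{\{0\}\cup J}$ on $U_1$, define
\[
 \theta(L)=\sum_J(-1)^{|J\cap\{1,2,3\}|}c_J,
\]
where $J$ runs over the eight sets that contain one element from each of $\{1,4\}$, $\{2,5\}$, $\{3,6\}$. This third difference vanishes whenever $c_J$ is a polynomial of degree at most two in the indicator vector of $J$. By Lemma \ref{lem:basic}(4), $\theta$ descends to $\mathrm{Pic}(U_1)$. By Lemma \ref{lem:basic}(2), $\theta(\psi_i+\psi_j)=0$ for all $i\ne j$, so
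\begin{equation}\label{eq:thetapsi}
 \theta(\psi_i)=0\quad\text{for all }i.
\end{equation}
The next statement is the form of Mullane's rank computation \cite{Mul25} that we need.

\begin{proposition}\label{prop:theta}
If $L\in\mathrm{Pic}(U_1)$ has degree zero on the generic fiber of $\rho$ and $H^0(U_1,L)\ne0$, then $\theta(L)=0$.
\end{proposition}

\begin{proof}
No component of the zero divisor of a section dominates $\PP^4$. So $\iota^*L\cong L$ by Lemma \ref{lem:vertical}. But $\iota$ sends $B_{\{0\}\cup J}$ to $B_{\{0\}\cup([6]\setminus J)}$, so $\theta(\iota^*L)=-\theta(L)$.
\end{proof}

\subsection{An elliptic fibration}\label{ssec:elliptic}

Now take three simple zeros $z_1,z_2,z_3$ and five poles $a_1,a_2,b_1,b_2,b_3$. The admissible divisors are the $B_I$ where $I$ consists of two zeros, of three zeros, or of one zero and two poles. Let $\cS_2$ consist of the sets
\[
 \{z_i,z_j\},\qquad\{z_i,a_1,a_2\},\qquad\{z_1,a_i,b_j\},\qquad\{z_2,a_i,b_j\}.
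\]
Let $U_2\subset W$ be the complement in $\Mb8$ of all other boundary divisors. The cross-ratio $\lambda$ of $z_3,b_1,b_2,b_3$ is a unit on $U_2$. Put $\rho'=(\rho,\lambda):U_2\to\PP^3\times\PP^1$.

\begin{proposition}\label{prop:elliptic}
The map $\rho'$ is dominant, and its generic fiber is a complete curve of genus one on which $\psi_{z_1}-\psi_{z_2}$ is not torsion.
\end{proposition}

\begin{proof}
The map $(\rho,\lambda)$ is defined on $W$ and is proper over a dense open set. None of the admissible divisors outside $\cS_2$ dominates $\PP^3\times\PP^1$:
\begin{itemize}
\item $\lambda$ is constant on $B_{\{z_1,b_i,b_j\}}$, $B_{\{z_2,b_i,b_j\}}$ and $B_{\{z_3,a_i,b_j\}}$;
\item on $B_{\{z_1,z_2,z_3\}}\cong\Mb4\times\Mb6$, the map factors through $\Mb6$;
\item on $B_{\{z_3,b_i,b_j\}}\cong\Mb4\times\Mb6$, both $\lambda$ and $\rho_{b_i}/\rho_{b_j}$ factor through $\Mb4$.
\end{itemize}
So a general fiber $C$ lies in $U_2$ and is complete. We now compute it.

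Put $z_3=\infty$, and fix general residues and general points $b_j$. Normalize so that $\rho_{a_1}+\rho_{a_2}=1$ and $\sum\rho_{b_j}b_j=0$. The differential $\sum_x\rho_x\,dz/(z-x)$ vanishes at infinity exactly when $a_1=\rho_{a_2}t$ and $a_2=-\rho_{a_1}t$ for some $t$. With $\sigma=\rho_{a_2}-\rho_{a_1}$ and $\tau=-\rho_{a_1}\rho_{a_2}$, we get
\[
 \sum_i\frac{\rho_{a_i}}{z-a_i}=\frac{z-\sigma t}{z(z-\sigma t)+\tau t^2},
 \qquad
 \sum_j\frac{\rho_{b_j}}{z-b_j}=-\frac{q(z)}{zq(z)+\ell(z)}.
\]
Here $q$ is a monic quadratic and $\ell$ is linear, and a general such pair $(q,\ell)$ occurs. The points $z_1,z_2$ are the two roots in $z$ of
\[
 \tau q(z)t^2+\sigma\ell(z)t-z\ell(z)=0.
\]
So $\rho'$ is dominant, and $(t,z_1)$ maps $C$ birationally onto this plane curve. Thus $z_1:C\to\PP^1$ is a double cover branched at the roots of $\ell\cdot(\sigma^2\ell+4\tau zq)$. As $q$ and $\ell$ vary, these are four general points of the affine line.

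The divisor $B_{\{z_1,a_1,a_2\}}$ meets $C$ exactly at the point $P$ where $t=z_1=0$. The divisor $B_{\{z_2,a_1,a_2\}}$ meets $C$, with the same multiplicity, exactly at the point $P'$ where $t=\ell(z_1)=0$. So $P'$ is a ramification point, while $P$ lies over $0$, which is in general position relative to the branch points. Hence $(C,P',P)$ is a general two-pointed curve of genus one, and $P-P'$ is not torsion on a very general fiber.

Finally, put
\begin{gather*}
 \alpha=B_{\{z_1,a_1,a_2\}}-B_{\{z_2,a_1,a_2\}},\qquad
 \beta=\sum_{i,j}\bigl(B_{\{z_1,a_i,b_j\}}-B_{\{z_2,a_i,b_j\}}\bigr),\\
 \gamma=B_{\{z_1,z_3\}}-B_{\{z_2,z_3\}}.
\end{gather*}
For any third marking $x$, Lemma \ref{lem:basic}(2) gives $\psi_{z_1}-\psi_{z_2}\sim\sum_{z_1\in I,\,z_2\notin I}\pm B_I$, with sign $+$ exactly when $x\notin I$. Take $x=z_3$, then average over $x=b_j$, and then average over $x=a_i$. In $\mathrm{Pic}(U_2)_\QQ$ this gives
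\[
 \psi_{z_1}-\psi_{z_2}=\alpha+\beta-\gamma=\alpha+\tfrac13\beta+\gamma=-\alpha+\gamma.
\]
So $\beta=3\gamma$, $\gamma=-2\alpha$ and $\psi_{z_1}-\psi_{z_2}=-3\alpha$. On $C$ this is a nonzero multiple of $P-P'$.
\end{proof}

\section{Failure of finite generation}\label{sec:neg}

In this section we transport the two fibrations to $\Mzn$ by replacing each of the eight markings with a block of markings.

\subsection{A criterion}

Let $(\cS,U)$ be $(\cS_1,U_1)$ or $(\cS_2,U_2)$. In both cases $U$ has a dominant morphism to an affine variety $V$ whose generic fiber is a complete curve $C$. We write $\deg$ for the degree on $C$. By Lemma \ref{lem:basic}(2), $\deg\psi_i>0$ for all $i$.

Fix a partition of $[n]$ into nonempty blocks $P_i$, indexed by the eight markings, such that $H=\{i:|P_i|\ge2\}$ is nonempty. For $I\in\cS$ let $\widetilde I=\bigcup_{i\in I}P_i$. Let $\widetilde U\subset\Mzn$ be the complement of all boundary divisors other than the $B_{\widetilde I}$. For a symmetric divisor $D=\sum r_jB_j$ and $e\in\ZZ^H$, define
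\[
 L(D,e)=\sum_{I\in\cS}r_{|\widetilde I|}B_I+\sum_{i\in H}e_i\psi_i\in\mathrm{Pic}(U).
\]

\begin{proposition}\label{prop:criterion}
Let $\Lambda$ be a subgroup of $\bigoplus_j\ZZ B_j$. Suppose that $\vartheta:\Lambda\oplus\ZZ^H\to\QQ$ is a linear form such that:
\begin{enumerate}
\item $\vartheta(D,e)=0$ whenever $\deg L(D,e)=0$ and $H^0(U,L(D,e))\ne0$;
\item $\vartheta$ is not a multiple of $\deg L$.
\end{enumerate}
Then the algebra $A=\bigoplus_{D\in\Lambda}H^0(\widetilde U,D)$ is not finitely generated.
\end{proposition}

\begin{proof}
Let $X'\subset\Mzn$ be the complement of all boundary divisors other than the $B_{\widetilde I}$ and the $B_{P_i}$ with $i\in H$. Let
\[
 Z=X'\cap\bigcap_{i\in H}B_{P_i}\cong U\times\prod_{i\in H}\Mo{|P_i|+1}.
\]
Choose local equations $t_i$ of the $B_{P_i}$ at the generic point of $Z$. For $0\ne F\in\cO(\Mo n)$, take the smallest fractional ideal that is generated by monomials in the $t_i$ and contains $F$. Let $\Ex(F)\subset\ZZ^H$ be the finite set of exponents of its minimal generators. For positive weights $w$, the function $F\mapsto\min_{e\in\Ex(F)}w\cdot e$ is a monomial valuation.

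\emph{Step 1. If $F\in H^0(\widetilde U,D)$ and $e\in\Ex(F)$, then $H^0(U,L(D,e))\ne0$.}

Let $D'=\sum_{I\in\cS}r_{|\widetilde I|}B_{\widetilde I}$. For $N\gg0$, the function $F$ is a section of $\mathcal L=\cO_{X'}(D'+N\sum B_{P_i})$. Consider the subsheaf
\[
 \mathcal I=\sum_{e\in\Ex(F)}\cO_{X'}\Bigl(D'-\sum_i e_iB_{P_i}\Bigr)\subset\mathcal L.
\]
The associated points of $\mathcal L/\mathcal I$ are generic points of intersections of some of the $B_{P_i}$. These intersections are irreducible and contain $Z$. Since $F$ lies in $\mathcal I$ at the generic point of $Z$, it is a global section of $\mathcal I$. Its image in
\[
 \mathcal I\otimes\cO_Z=\bigoplus_{e\in\Ex(F)}\cO_Z\Bigl(D'-\sum_i e_iB_{P_i}\Bigr)
\]
has all components nonzero, by minimality of the ideal. By Lemma \ref{lem:basic}(3), the summand indexed by $e$ restricts to $L(D,e)$ on each copy of $U$ in $Z$. Restricting to a general copy gives the claim.

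\emph{Step 2. If $H^0(U,L(D,e))\ne0$, then some $F\in H^0(\widetilde U,D)$ has $\Ex(F)=\{e\}$.}

Choose a representative $x_i$ in each block, and let $\pi:\Mzn\to\Mb8$ forget the other markings. Then $\pi(\widetilde U)\subset U$, and $\pi^*B_I=B_{\widetilde I}$ on $\widetilde U$ for $I\in\cS$. For each $i\in H$, choose a second marking $x_i'$ in $P_i$ and two other indices $j,k$, and put
\[
 y_i=\frac{(x_i-x_i')(x_j-x_k)}{(x_i-x_j)(x_i'-x_k)}.
\]
By Lemma \ref{lem:basic}(4), $y_i$ has order one along $B_{P_i}$ and order zero along the divisors of the other blocks. On $\widetilde U$ its divisor is $\pi^*\Psi_i$, where $\Psi_i=\sum_{i\in I;\,j,k\notin I}B_I\sim\psi_i$.

Represent $L(D,e)$ by a boundary divisor using these $\Psi_i$, and regard a nonzero section as a rational function $g$ on $\Mb8$. Since $Z$ dominates $\Mb8$, the function $\pi^*g$ is a unit at the generic point of $Z$. So $F=\pi^*g\cdot\prod y_i^{e_i}$ has the required properties.

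\emph{Step 3. Conclusion.}

Suppose that $A$ is generated by finitely many nonzero $F_s\in H^0(\widetilde U,D_s)$. Let $e\in\Ex(F_s)$. By Step 1 and (1), either $\deg L(D_s,e)>0$, or $\deg L(D_s,e)=\vartheta(D_s,e)=0$. So for small $\epsilon>0$ the two functions
\[
 \nu_\pm(F,D)=\min_{e\in\Ex(F)}\bigl(\deg L(D,e)\pm\epsilon\,\vartheta(D,e)\bigr)
\]
are nonnegative on the generators. Since $\deg\psi_i>0$, for small $\epsilon$ each of them is a monomial valuation of $F$ plus a linear function of $D$. So they are nonnegative on all nonzero homogeneous elements of $A$. By Step 2,
\begin{equation}\label{eq:bound}
 \epsilon\,|\vartheta(D,e)|\le\deg L(D,e)\quad\text{whenever }H^0(U,L(D,e))\ne0.
\end{equation}

Since $V$ is affine, $H^0(C,L)=H^0(U,L)\otimes_{\cO(V)}\CC(V)$ for every line bundle $L$ on $U$. By Riemann--Roch, $H^0(U,L)\ne0$ as soon as $\deg L$ exceeds a constant. By (2), we can fix such a value of $\deg L(D,e)$ and still make $\vartheta(D,e)$ arbitrarily large. This contradicts \eqref{eq:bound}.
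\end{proof}

To apply the criterion, we need $\widetilde U$ to be the non-vanishing locus of a section of a symmetric divisor. For $J\subset[n]$ put $\xi_i(J)=|J\cap P_i|/|P_i|$. For a polynomial $c(\xi)$ in the eight variables $\xi_i$, write $c(J)=c(\xi(J))$.

\begin{lemma}\label{lem:quadratic}
Let $c\in\QQ[\xi]$ have degree at most two and be invariant under $\xi\mapsto1-\xi$. If $c(\{a\})$ is the same for all $a\in[n]$, then the divisor with coefficient $c(J)$ along each $B_J$ is $\QQ$-linearly equivalent to a symmetric divisor.
\end{lemma}

\begin{proof}
Encode $J$ by its vector of signs. Then $c(J)$ is an even polynomial of degree at most two in these signs. Hence $c(J)=c(\emptyset)+\sum_{a\in J,\,b\notin J}u_{ab}$ for some $u_{ab}=u_{ba}$. By Lemma \ref{lem:basic}(2), the divisor is equivalent to $c(\emptyset)B+\sum_a\bigl(c(\{a\})-c(\emptyset)\bigr)\psi_a$.
\end{proof}

We will equalize the values $c(\{a\})$ by adding \textbf{correction terms} $N_i\,\xi_i(1-\xi_i)$, with $i\in H$ and $N_i>0$. Such a term is positive on the sets that split $P_i$ and zero on all other sets. In particular, it raises $c(\{a\})$ for $a\in P_i$ and for no other $a$.

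\subsection{Fourteen or more points}

\begin{theorem}\label{thm:neg}
For $n\ge14$, the ring $\cR_n$ is not finitely generated.
\end{theorem}

\begin{proof}
Use $(\cS_1,U_1)$, with block sizes
\[
 |P_0|=|P_1|=|P_2|=|P_3|=2,\qquad|P_4|=|P_5|=|P_6|=1,\qquad|P_\infty|=n-11.
\]
For a large integer $N$, consider
\[
 c=(\xi_1+\dots+\xi_6+3\xi_0+3\xi_\infty-6)^2
 +N\sum_{i=1}^3\bigl(\xi_0\xi_\infty\xi_i+(1-\xi_0)(1-\xi_\infty)(1-\xi_i)\bigr).
\]
The cubic terms cancel, $c$ is invariant under $\xi\mapsto1-\xi$, and $c(J)\ge0$ for all $J$. Among unions of blocks, the square vanishes exactly on the sets $\widetilde I$ with $I\in\cS_1$ and on their complements. The second term vanishes on these sets too.

For $a\in P_4\cup P_5\cup P_6$ we have $c(\{a\})=25+3N$. For every other $a$, the coefficient of $N$ in $c(\{a\})$ is less than $3$, so $c(\{a\})<25+3N$. We can therefore equalize the values $c(\{a\})$ by adding a correction term for each of the five blocks in $H$. After this, $c(J)\ge0$ still holds, with equality exactly when $B_J=B_{\widetilde I}$ for some $I\in\cS_1$.

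By Lemma \ref{lem:quadratic}, some homogeneous $\mu\in\cR_n$ has non-vanishing locus $\widetilde U$. With $\Lambda=\bigoplus_j\ZZ B_j$, we get
\[
 \cR_n[\mu^{-1}]=\bigoplus_{D\in\Lambda}H^0(\widetilde U,D).
\]
We apply Proposition \ref{prop:criterion} with $\vartheta(D,e)=\theta(L(D,e))$. Condition (1) is Proposition \ref{prop:theta}.

For condition (2), note that if $I=\{0\}\cup J$, then
\[
 |\widetilde I|=5+|J\cap\{1,2,3\}|\le8<n-5.
\]
So $B_{\widetilde I}$ is a component of $B_5$ only for $J=\{4,5,6\}$, and $\vartheta(B_5,0)=1$. On the other hand, $\vartheta(0,e)=0$ for all $e$ by \eqref{eq:thetapsi}, while $\deg\psi_i>0$. Hence $\vartheta$ is not a multiple of $\deg L$.

Thus $\cR_n[\mu^{-1}]$ is not finitely generated, and neither is $\cR_n$.
\end{proof}

\subsection{A contraction that does not exist}

\begin{theorem}\label{thm:Mk}
Let $n=11d$ and $k=4d$ with $d\ge2$. If the rational numbers $r_j$ are sufficiently large, the section ring of $D=B_k+\sum_{j\ne k}r_jB_j$ is not finitely generated. No $S_n$-equivariant birational contraction from $\Mzn$ to a normal projective variety contracts all $B_j$ with $j\ne k$.
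\end{theorem}

\begin{proof}
Use $(\cS_2,U_2)$, with blocks of size $2d$ for the three zeros and of size $d$ for the five poles. Then $|J|=d\cdot\mathrm{wt}(J)$, where
\[
 \mathrm{wt}=2\sum\xi_{z_i}+\sum\xi_{a_i}+\sum\xi_{b_i}.
\]
Let $c_0$ be the second elementary symmetric function of $\xi_{z_3},\xi_{b_1},\xi_{b_2},\xi_{b_3}$. It is nonnegative on all sets. Among the unions of blocks of size $k$, it vanishes exactly on the $\widetilde I$ with $I\in\cS_2$.

Write $c_0=c_++c_-$, with $c_+$ even and $c_-$ odd under $\xi\mapsto1-\xi$. Then $c_-$ has degree one. The polynomial
\[
 c=c_++\tfrac13(11-2\,\mathrm{wt})\,c_-
\]
is even, has degree two, and agrees with $c_0$ on sets of size $k$. Every block has at least two elements, so we can equalize the values $c(\{a\})$ by adding correction terms for all eight blocks. After this, for $|J|=k$ we have $c(J)\ge0$, with equality exactly when $J=\widetilde I$ for some $I\in\cS_2$.

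By Lemma \ref{lem:quadratic}, $\sum c(J)B_J$ is equivalent to a symmetric divisor. Its coefficient along $B_k$ is the average of $c(J)$ over $|J|=k$, which is positive. Rescale it and add large multiples of the other $B_j$. We find that a multiple of $D$ has a section $\mu$ with non-vanishing locus $\widetilde U$. So $\cO(\widetilde U)$ is the degree zero part of the localization at $\mu$ of the section ring of $D$.

We apply Proposition \ref{prop:criterion} with $\Lambda=0$ and $\vartheta(e)=e_{z_1}-e_{z_2}$. Condition (2) holds because all $\deg\psi_i$ are positive. For condition (1), suppose that $\sum e_i\psi_i$ has degree zero and a nonzero section. Then it is trivial on $C$. So is its image under the exchange of $z_1$ and $z_2$, which preserves $\rho'$. Hence $(e_{z_1}-e_{z_2})(\psi_{z_1}-\psi_{z_2})$ is trivial on $C$, and $e_{z_1}=e_{z_2}$ by Proposition \ref{prop:elliptic}. Thus $\cO(\widetilde U)$ is not finitely generated, and neither is the section ring of $D$.

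Finally, suppose that $\varphi:\Mzn\dashrightarrow\mathrm{M}$ is a contraction as in the statement. Take an $S_n$-invariant ample class $A$ on $\mathrm{M}$. Then $\varphi^*A$ is symmetric and big, so its coefficient along $B_k$ is positive. Adding effective $\varphi$-exceptional divisors to $\varphi^*A$ does not change its section ring, which is that of $A$ and is finitely generated. Adding large multiples of the $B_j$ with $j\ne k$ therefore contradicts the first assertion.
\end{proof}

\begin{remark}\label{rem:gap}
Neither method reaches $10\le n\le13$ as it stands.
\begin{enumerate}
\item For $n=10$, the divisor $7B_2+21B_3+15B_4+10B_5$ satisfies the inequalities of Lemma \ref{lem:rulla}(1). No multiple of it satisfies the hypothesis of Lemma \ref{lem:adjoint}, and the divisor $G$ in the proof of Lemma \ref{lem:extend} is not effective.
\item For $n=13$, the blocks $P_0$ and $P_\infty$ in the proof of Theorem \ref{thm:neg} have the same size. The form $\vartheta$ then vanishes identically.
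\end{enumerate}
\end{remark}

\end{document}
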